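\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal generation of photon number states with inefficient counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an $n$-photon state is heralded by an inefficient photon counter, holding the infidelity to $\epsilon$ lowers the generation rate in proportion to $\epsilon^n$. We show that Gaussian optics and feed-forward reduce the cost to $(n^2/\epsilon)^{1+o(1)}$ counter uses per state, for any nonzero efficiency and without photon number resolution. We then prove that no adaptive protocol can improve the exponent of $n$ or of $\epsilon$. For one photon the bound is asymptotically sharp, including its constant, and is attained by weakly pumped down-conversion.
\end{abstract}

\maketitle

Light with a definite number of photons is a basic resource of quantum optics. It allows interferometry at the Heisenberg limit~\cite{Holland}, and large number states can be converted into the cat and grid states used for error correction~\cite{Winnel}. In cavities, number states can be prepared with a qubit or a strong Kerr nonlinearity~\cite{Zhang,Li}. For traveling light the usual nonlinear element is a photon counter, whose efficiency $\eta$ is less than one.

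Waks, Diamanti and Yamamoto generated states of one to four photons by counting one arm of parametric down-conversion (PDC) with $\eta=0.68$, and measured the resulting tradeoff between rate and fidelity~\cite{Waks}. This tradeoff becomes severe as $n$ grows~\cite{Tiedau}. If a single-mode source emits $j$ pairs with probability $(1-\beta)\beta^j$, then $n$ counts occur with probability
\begin{equation}
P=\frac{(1-\beta)(\eta\beta)^n}{[1-(1-\eta)\beta]^{n+1}},
\label{direct}
\end{equation}
and the fidelity is $1-\epsilon=[1-(1-\eta)\beta]^{n+1}$. For small $\epsilon$ this gives $P\simeq[\eta\epsilon/((n+1)(1-\eta))]^n$.

Feed-forward helps when the counters are nearly perfect. Photons can be added to a stored mode by repeated PDC~\cite{Clausen,McCusker,Engelkemeier}, or small number states can be fused into larger ones~\cite{Motes}. In both methods a missed photon corrupts the output. Weakly pumped addition, for example, has fidelity $\eta^n$. Recent work has optimized heralding probabilities for fixed Gaussian circuits~\cite{Kuchar} and bounded resources through Wigner negativity~\cite{Budinger}. Loss-tolerant optical computation is known to be possible when the product of source and detector efficiencies exceeds $2/3$~\cite{Varnava}, but it does not directly deliver a pure state of one physical mode. To our knowledge, the best possible scaling of the tradeoff has remained open. In this letter we determine it.

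We consider protocols that start from vacuum and use Gaussian unitaries, homodyne detection, storage and discarding. These operations are ideal, and each may depend on all earlier outcomes. A counter is a loss of transmission $0<\eta<1$ followed by a measurement that consumes the mode. A run succeeds with probability $P$, and then outputs one mode whose fidelity with $\ket n$ is at least $1-\epsilon$. Let $K$ be the mean number of counter uses per run, whether or not they click. Repeating until success gives a state on demand at mean cost $K/P$. Throughout, $n\ge1$ and $0<\epsilon\le1/34$.

Our first result is that for every $\eta$ and every $\gamma>0$, on/off counters without dark counts achieve
\begin{equation}
K/P\le C_{\eta,\gamma}\,(n^2/\epsilon)^{1+\gamma},
\label{upper}
\end{equation}
with a constant independent of $n$ and $\epsilon$. Our second result holds for every protocol, whatever measurement follows the loss. If $N_d$ is the mean number of photons per run that survive the loss in the counters, then
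\begin{equation}
\min\Big\{K+N_d,\frac{K}{1-\eta}\Big\}\ge c(\epsilon)\,P\,\frac{(1-\eta)\,n(n+1)}{\eta\,\epsilon},
\label{lower}
\end{equation}
where $c(\epsilon)=\max\{1/601,(1-21\sqrt\epsilon)_+^2\}$ tends to one as $\epsilon\to0$. At fixed efficiency the optimal cost is therefore $(n^2/\epsilon)^{1+o(1)}$.

We begin with the scheme behind Eq.~(\ref{upper}). It spreads the light over many weakly occupied modes, a device also used for teleportation~\cite{Andersen}. Each mode is entangled with a register in a small error-corrected optical computer. The computer selects a total of $n$ photons without learning where they are, and an interferometer collects them. Counters are used only to prepare resources, which are rebuilt when a herald fails. We fix two integers $m,k\ge2$, on which constants may depend, as they may on $\eta$. All costs are mean values.

The first ingredient is photon subtraction. Let $D=\ell_1\cdots\ell_r$, where each $\ell_i$ is a linear combination of annihilation operators. We tap half of every mode and send the tapped light through a passive network, so that counter $i$ receives a small multiple of $\ell_i$. Resolve all detected and unobserved outputs in the number basis. Each photon found there contributes one annihilation operator, and a click requires at least one photon. When all $r$ counters click, every Kraus operator thus has the form
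\begin{equation}
2^{-\hat N/2}\,E\,D ,
\label{sub}
\end{equation}
where $\hat N$ is the total photon number and $E$ is a product of further annihilation operators. In exactly one of them $E$ is a nonzero constant. Inefficiency can remove extra photons, but it does nothing else.

We use this to remove multiphoton events from heralded photons by interference, in the spirit of the post-processing studied in Ref.~\cite{Berry04}. Herald $2m$ PDC signals with single clicks, at cost $O(1/\beta)$. Each holds at least one photon, and holds $j$ photons with probability at most $\beta^{j-1}/\eta$. Let $p$ and $q$ be the sums of the annihilation operators of the first and last $m$ signals. Define $D$ by
\begin{align}
(p+q)^2D={}&(2m-1)(p^{2m+1}+q^{2m+1})\nonumber\\
&+(2m+1)(p^{2m}q+pq^{2m}).
\label{filter}
\end{align}
The right side and its first derivative vanish at $p=-q$. Hence $D$ is a homogeneous polynomial in two variables, and it factors into $2m-1$ linear forms. We subtract $D$ and keep only the mode $u=(p+q)/\sqrt{2m}$.

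If there are fewer than $m$ excess photons, each half holds fewer than $2m$ photons. Then $u^2D$ annihilates the input, and by Eq.~(\ref{sub}) the output has at most one photon. On the other hand, the coefficient of $p^mq^m$ in $(p+q)D$ is $2(-1)^{m+1}$, so $uD\ket{1,\dots,1}\ne0$. The filter therefore heralds with probability bounded below by a constant. Its output is diagonal in photon number. Except with probability $O(\beta^m)$, it is a mixture of $\ket0$ and $\ket1$ in which the weight of $\ket1$ is bounded below. We call this mixture a \emph{clean photon}. For now we assume a supply of clean photons and measure cost by their number.

Clean photons give entangled states whose only defect is missing photons. A \emph{leg} is a pair of modes $h,v$, which carries the qubit $\ket0$ or $\ket1$ when one photon is in $h$ or in $v$. We randomize the common phase of every leg, so that its empty and occupied components are incoherent. A heralded state \emph{represents} $\ket\psi$ if no leg ever holds more than one photon, and the component with all legs occupied is a positive multiple of $\ket\psi\bra\psi$.

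Following the six-photon circuit of Ref.~\cite{Varnava}, we interfere three pairs of photons to obtain $\prod_{i=1}^3(h_i^{\dagger2}+v_i^{\dagger2})\ket{\rm vac}$, and subtract $\prod_i(h_i+v_{i+1})$ with cyclic indices. Any term containing both $h_i$ and $v_i$ gives zero, which leaves $\ket{000}+\ket{111}$. An absent input photon acts as another annihilation operator, so the heralded state represents this GHZ state.

Two legs are \emph{fused}~\cite{Browne} by mixing $h$ with $v'$ and $v$ with $h'$ on balanced beam splitters, and requiring a click at one output of each. Both photons are needed, so the result is exactly $(\eta/2)(\bra{00}+\bra{11})$. Fusion with a GHZ state copies a qubit, $\ket i\to\ket{ii}$. Copying two qubits and fusing the copies through a Hadamard gate gives a controlled-$Z$ gate. One-qubit gates are passive. Any fixed state of qubits can therefore be represented at constant cost.

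A leg can also be \emph{transferred} to a single mode, much as in Ref.~\cite{Drahi}. We mix $h$ with the idler of a PDC state $\sum_j\lambda^j\ket{j,j}$, mix $v$ with a coherent state of amplitude $\lambda$, and again require two clicks. If the idler and coherent beam supply one photon in total, the leg must be occupied, and the operation is
\begin{equation}
\tfrac12\eta\lambda\,[1+O(\lambda^2)]\,\big(\ket0_s\bra h+\ket1_s\bra v\big),
\end{equation}
where $s$ is the PDC signal. Events in which they supply more have probability $O(\lambda^4)$. These add incoherently, since the leg occupation or the number of absorbed photons differs. If the leg is occupied with probability bounded below, the transfer succeeds with probability $\Theta(\lambda^2)$ and has error $O(\lambda^2)$ in trace distance.

Next, $k$ such modes can be \emph{merged}. An interferometer separates their symmetric mode $a$, and the other $k-1$ outputs are heterodyned with result $\xi$. This replaces the $i$th creation operator by $a^\dagger/\sqrt k+\xi_i$, where $\xi_i$ is linear in $\xi^*$. Up to a common factor proportional to $e^{-|\xi|^2/2}$,
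\begin{equation}
\ket{1^j0^{k-j}}\to\prod_{i=1}^j\Big(\frac{a^\dagger}{\sqrt k}+\xi_i\Big)\ket0=\sum_{i\le j}T_{ij}(\xi)\ket i .
\label{merge}
\end{equation}
The matrix $T$ is triangular, with $T_{jj}=\sqrt{j!/k^j}$. It is diagonal at $\xi=0$, and both $T$ and $T^{-1}$ are bounded for $|\xi|\le1$.

We now build qubits that can be measured without counters. A \emph{box} is a heralded state of one leg, which never holds more than one photon, and some further modes, its \emph{body}. The occupied component is the Choi state of a completely positive map $\mathcal C$ from a qubit to the body. Fusing the box with another leg applies $\mathcal C$ to the qubit on that leg. We say the box has error $\delta$ if beam splitters, homodyne detection and classical decoding on two bodies give a measurement $\{M_s\}$ for which, with a suitable normalization of $\mathcal C$,
\begin{equation}
\|E_s-\Pi_s\|\le\delta,\qquad E_s=(\mathcal C^\dagger\otimes\mathcal C^\dagger)(M_s).
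\label{box}
\end{equation}
Here $\Pi_s$ are the four Bell projectors. Summing over $s$ shows that $W=\mathcal C^\dagger(\openone)$ satisfies $\|W-\openone\|\le4\delta$.

Boxes of any fixed error $\delta_0>0$ have constant cost. The grid states $g_0,g_1$ of Gottesman, Kitaev and Preskill are combs at the even and odd multiples of $\sqrt\pi$~\cite{GKP}. Measuring the position difference and momentum sum of two modes, and rounding to multiples of $\sqrt\pi$, gives $ZZ$ and $XX$ with an error that vanishes as the combs sharpen. We fix sufficiently good combs and truncate them at a constant number $k_0$ of photons. We then represent the state
\[
\sum_{i=0}^1\ket i\sum_{j=0}^{k_0}\sqrt{k_0^j/j!}\;\langle j|g_i\rangle\,\ket{1^j0^{k_0-j}},
\]
transfer its last $k_0$ legs, merge them, and accept $|\xi|\le\theta$. Choosing first $\theta$ and then $\lambda$ to be small constants makes the occupied component as close as desired to $\ket0\ket{g_0}+\ket1\ket{g_1}$.

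The error is then reduced by concatenation, as in postselected fault tolerance~\cite{Knill}. Let $V$ be the encoding isometry of the seven-qubit code~\cite{Steane}. It satisfies $V^\dagger OV=\frac12({\rm Tr}\,O)\openone$ for any operator $O$ on one position. Pairwise Bell measurements on two encoded blocks give two Hamming codewords, whose parities are the logical $XX$ and $ZZ$. We represent $\sum_i\ket i\otimes V\ket i$ and fuse its last seven legs with boxes. The new box has the map $\mathcal C^{\otimes7}(V\cdot V^\dagger)$. Two new bodies are measured pairwise, and one error is corrected in each word.

To find the new error, insert $E_s=\Pi_s+\Delta_s$ at each of the seven positions and expand. The term without any $\Delta_s$ is the logical projector $\Pi_s$. In a term with one such factor, the other six outcomes agree with a pair of codewords. They determine both the logical value and the decoded value. The remaining outcome can therefore be summed freely, giving $\Delta=\sum_s\Delta_s$, and the term equals $\frac14({\rm Tr}\,\Delta)\Pi_s$. This only changes the normalization. All other terms are $O(\delta^2)$, so $\delta_{l+1}\le C\delta_l^2$. For small $\delta_0$, error $\delta$ is reached after $O(\log\log\delta^{-1})$ levels.

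Each level multiplies the cost by at most a constant. To see this, let $w$ be the probability that the leg of a box is occupied. Since $W$ is close to $\openone$, fusion with any occupied leg succeeds with probability within constant factors of $w$. The seven fusions thus succeed with probability at least a constant times $w^7$. Given success, the eighth leg is occupied with a probability bounded below independently of the level. A box of error $\delta$ therefore costs ${\rm polylog}(1/\delta)$ clean photons.

These boxes form a computer. The map $\mathcal C(W^{-1/2}\cdot W^{-1/2})$ preserves the trace, and we regard each body as a qubit encoded by it. Bell measurements on such qubits are deterministic and have error $O(\delta)$. Fusing every leg of a represented state with a box prepares any fixed state of them with error $O(\delta)$. Bell measurements and a finite set of prepared states implement Clifford gates, $T$ gates and readout by teleportation~\cite{Gottesman}. Any other gate on a bounded number of qubits can be approximated to accuracy $\delta$ by ${\rm polylog}(1/\delta)$ of these~\cite{Dawson}. Finally, transferring the leg of a box gives a \emph{link}, the state $\ket{00}+\ket{11}$ of one computer qubit and one optical mode. A link has error $O(\lambda^2+\delta)$ and consumes $O(\lambda^{-2})$ boxes.

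We can now assemble the number state, treating links and gates as perfect for the moment. Let $N$ be the least multiple of 16 with $N\ge100\,n(n/\epsilon)^{1/k}$, and put $\mu^2=4n/N$. Take $k$ links, merge their optical modes, and accept $|\xi|\le1$. On the $k$ computer qubits, perform a measurement whose successful Kraus operator is
\[
\ket{1^j0^{k-j}}\to c_0\sum_{i=0}^k(T^{-1})_{ji}\frac{\mu^i}{\sqrt{i!}}\ket i ,
\]
and which vanishes on all other strings. A small constant $c_0$ makes this a contraction. By Eq.~(\ref{merge}), we obtain with constant probability the state
\begin{equation}
\sum_{i=0}^k\frac{\mu^i}{\sqrt{i!}}\,\ket i_{\rm register}\ket i_{\rm mode}.
\label{site}
\end{equation}

We prepare $N$ copies of Eq.~(\ref{site}). Let $S_J$ be the sum of the first $J$ registers. The computer coherently finds the largest $J\le N$ with $S_J\le n$, measures only $J$ and $S_J$, and erases its workspace. This takes $O(N\log N)$ gates. We accept if $S_J=n$ and $N/16\le J<N$.

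The acceptance probability exceeds $1/4$. Up to a total variation $N\mu^{2k+2}<0.005$, the registers are counts of a unit-rate Poisson process in bins of width $\mu^2$. Markov's inequality bounds the probability of $S_{N/16}>n$ by $1/4$. Chebyshev's inequality bounds that of $S_N\le n$ by $4/9$. The only other failure is that events $n$ and $n+1$ share a bin, which has probability at most $\mu^2\le0.04$.

An accepted outcome imposes $S_J=n$ on the first $J$ copies, and a separate condition on copy $J+1$. We discard all but the first $J$ copies and measure each of their registers in the Fourier basis. Outcome $s$ leaves a phase $e^{-2\pi{\rm i}\,s\,i/(k+1)}$ on the $i$-photon term, which a phase shifter removes. The optical state is then $(a_1^\dagger+\dots+a_J^\dagger)^n\ket{\rm vac}$, with the terms having more than $k$ photons in some mode deleted. An interferometer extracts the symmetric mode. Its infidelity is at most the multinomial weight of the deleted terms,
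\begin{equation}
J\binom n{k+1}J^{-k-1}\le\frac{n^{k+1}}{2J^k}\le0.08\,\epsilon .
\end{equation}

It remains to add up errors and costs. Take $\lambda^2$ in the links to be a small constant times $\epsilon/N$, and $\delta$ a sufficiently high power of $\epsilon/N$. Each copy of Eq.~(\ref{site}) then has error $O(\lambda^2)$, and the whole run is within $0.01\epsilon$ of the ideal one in trace distance. The mean number of clean photons used is
\[
M=O\big(N^2\epsilon^{-1}\,{\rm polylog}(N/\epsilon)\big).
\]
We abort a run that needs more than $8M$, which happens with probability at most $1/8$. Now choose $\beta^m$ to be a small constant times $\epsilon/M$. All outputs of the filter (\ref{filter}) are then clean, except with probability $0.01\epsilon$. Thus $P\ge1/9$, and the joint probability of acceptance and a wrong photon number is at most $0.1\epsilon$. The conditional infidelity is below $\epsilon$. The number of counter uses is $K=O(M/\beta)=O(M^{1+1/m}\epsilon^{-1/m})$. Taking $k$ and $m$ large proves Eq.~(\ref{upper}).

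The homodyne detectors in this scheme need not be efficient. A run uses $O(M)$ of them. Amplifying the measured quadrature beforehand makes the noise due to their inefficiency arbitrarily small~\cite{Leonhardt}. The conclusion is then unchanged, because the outcomes have densities and translation is continuous in $L^1$.

We now turn to the limit (\ref{lower}). As in bounds for lossy metrology~\cite{Escher}, we keep track of the lost light. We may assume that every discarded mode is homodyned, since the result can be ignored. Fix a complete record $r$ of outcomes and random choices. Sums over $r$ include integrals over continuous outcomes.

Given $r$, all settings are fixed and the counters can be moved to the end. Just before them, the output $a$ and the counted modes $\mathbf a=(a_1,a_2,\dots)$ are in an unnormalized pure Gaussian state $G$. It obeys
\begin{equation}
\left[\binom a{\mathbf a}-\begin{pmatrix}b_0&b^T\\ b&B\end{pmatrix}\binom{a^\dagger}{\mathbf a^\dagger}-{\rm const}\right]G=0,
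\label{null}
\end{equation}
where $B=B^T$. Counter $j$ mixes $a_j$ with a vacuum mode $f_j$. It measures $d_j=\sqrt\eta\,a_j+\sqrt{1-\eta}\,f_j$ and loses $e_j=\sqrt{1-\eta}\,a_j-\sqrt\eta\,f_j$. Let $\Phi$ be the vector obtained from $G$ by applying these beam splitters and the measurement operators of $r$.

Let $X_j$ be the same vector with $d_j^\dagger$ inserted just before measurement $j$. Let $X_j'$ be the vector with $f_j^\dagger$ inserted instead. The decision to use counter $j$ precedes the insertion, and the rest of the protocol preserves the total norm. Since $\langle dd^\dagger\rangle=1+\langle d^\dagger d\rangle$ and $f_j$ is in vacuum,
\begin{equation}
\sum_{r,j}\|X_j\|^2\le K+N_d,\qquad\sum_{r,j}\|X'_j\|^2\le K .
\label{budget}
\end{equation}
This is the only place where adaptivity enters.

Combine the rows of Eq.~(\ref{null}) with coefficients $(x,w^T)$, and set
\[
y=xb+Bw,\quad x'=-xb_0-b^Tw,\quad A=xa+x'a^\dagger .
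\]
On the vacuum of $f_j$ we may replace $a_j$ by $e_j/\sqrt{1-\eta}$. We also have
\[
a_j^\dagger=\sqrt{1-\eta}\,e_j^\dagger+\sqrt\eta\,d_j^\dagger=\frac{e_j^\dagger+\sqrt\eta\,f_j^\dagger}{\sqrt{1-\eta}} .
\]
The output and lost modes commute with the measurements, so
\begin{equation}
(A+Z)\Phi=\sum_jy_jY_j .
\label{main}
\end{equation}
Here $Y_j$ is $\sqrt\eta\,X_j$ or $\sqrt{\eta/(1-\eta)}\,X_j'$, according to which form of $a_j^\dagger$ is used. In either case $Z$ is $w^T\mathbf e/\sqrt{1-\eta}$ plus creation operators of the lost modes and a constant. Therefore
\[
[Z,Z^\dagger]\le z^2,\qquad z=|w|/\sqrt{1-\eta}.
\]
Put $Q_r=\sum_j\|Y_j\|^2$. With the better of the two choices, Eq.~(\ref{budget}) gives $\sum_rQ_r\le\eta K_*$, where $K_*$ is the left side of Eq.~(\ref{lower}).

Write $\Phi=\ket n\chi+\Xi$ with $\bra n\Xi=0$, and let $F_r=\|\chi\|^2$ and $I_r=\|\Xi\|^2$. Consider a record with $F_r>0$ and $t=\sqrt{I_r/F_r}\le1/4$. Rescale all vectors so that $\|\chi\|=1$, and put $Q=Q_r/F_r$. Let $t_\pm=\|\bra{n\pm1}\Xi\|$ and $Q_\pm=\sum_j|\langle n\pm1,\chi|Y_j\rangle|^2$, so that $t_+^2+t_-^2\le t^2$ and $Q_++Q_-\le Q$. Let $\rho$ be the norm of the vector (\ref{main}), and $\rho_\pm$ the moduli of its components along $\ket{n\pm1}\chi$. Then $\rho\le\sqrt Q|y|$ and $\rho_\pm\le\sqrt{Q_\pm}|y|$. Finally, put
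\[
s_-=\sqrt n\,|x|,\quad s_+=\sqrt{n+1}\,|x'|,\quad s^2=s_-^2+s_+^2 .
\]

Projecting Eq.~(\ref{main}) on $\ket n$ gives $\|Z\chi\|\le\rho+\sqrt2\,st$. The commutator then yields
\[
\|Z^\dagger\chi\|\le z+\rho+\sqrt2\,st .
\]
Projecting instead on $\ket{n\pm1}\chi$ gives
\begin{equation}
s_\pm\le\rho_\pm+\sqrt3\,s_\mp t+t_\pm\|Z^\dagger\chi\| ,
\label{proj}
\end{equation}
where the middle term comes from the components of $\Xi$ on $\ket{n\pm2}$. Taking the Euclidean norm of these two inequalities, we find $s\le\rho+\sqrt3\,st+t(z+\rho+\sqrt2\,st)$. For $t\le1/4$ this implies $s\le2.7(\rho+tz)$. Substituting back into Eq.~(\ref{proj}) gives $s_\pm\le\rho_\pm+t_\pm z+7t(\rho+tz)$. Hence, for all $x$ and $w$,
\begin{equation}
s_\pm\le\sigma_\pm|xb+Bw|+\tau_\pm|w| ,
\label{pair}
\end{equation}
with $\sigma_\pm=\sqrt{Q_\pm}+7t\sqrt Q$ and $\tau_\pm=(t_\pm+7t^2)/\sqrt{1-\eta}$.

The two inequalities (\ref{pair}) pull in opposite directions. The upper sign limits the coupling $b$ between the output and the counted modes, while the lower sign requires it. For $x=0$ the upper sign reads
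\[
\sqrt{n+1}\,|b^Tw|\le\sigma_+|Bw|+\tau_+|w|
\]
for every $w$. By the Hahn--Banach theorem and $B=B^T$, there are vectors $g,g'$ with
\[
\sqrt{n+1}\,b=Bg+g',\qquad|g|\le\sigma_+,\quad|g'|\le\tau_+ .
\]
Now take the lower sign with $x=1$ and $w=-g/\sqrt{n+1}$. The unknown Gaussian state drops out, and the Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt{n(n+1)}\le\sigma_-\tau_++\sigma_+\tau_-\le\frac{(1+10t)^2\,t\sqrt Q}{\sqrt{1-\eta}} .
\end{equation}

Restoring the normalization, we obtain
\begin{equation}
\sqrt{n(n+1)}\;L_r\le\sqrt{Q_rI_r/(1-\eta)},
\label{record}
\end{equation}
where $L_r$ may be either $F_r-20\sqrt{F_rI_r}$ or $(F_r-16I_r)/3.5^2$. Both are at most $F_r/(1+10t)^2$ when $t\le1/4$. Neither is positive for the records we excluded, so Eq.~(\ref{record}) holds for all records. Summed over successful records, $P(1-\epsilon)\le\sum F_r\le P$ and $\sum I_r\le P\epsilon$. Thus $\sum L_r$ is at least $P(1-21\sqrt\epsilon)$ for the first choice, and $P/24.5$ for the second. The right side of Eq.~(\ref{record}) sums to at most $\sqrt{\eta K_*P\epsilon/(1-\eta)}$. Squaring proves Eq.~(\ref{lower}).

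For $n=1$ and $\beta\to0$, direct heralding has $K+N_d\to1$, $P\simeq\eta\beta$ and $\epsilon\simeq2(1-\eta)\beta$, so it saturates Eq.~(\ref{lower}). With counter uses and registered photons as the cost, no Gaussian processing improves the leading single-photon tradeoff of Ref.~\cite{Waks}. For every $n\ge2$, Eq.~(\ref{upper}) improves on its power of $\epsilon$.

The bound extends to any pure non-Gaussian state $\psi$ of one mode with finite $\langle\hat n^2\rangle$. A Gaussian unitary brings $\psi$ to a form with $\langle a\rangle=\langle a^2\rangle=0$ and $\langle a^\dagger a\rangle=\nu>0$. The vectors $\psi$, $a\psi/\sqrt\nu$ and $a^\dagger\psi/\sqrt{\nu+1}$ are then orthonormal, and they replace $\ket n$, $\ket{n-1}$ and $\ket{n+1}$ in the proof. Only the constants in the terms of order $st$, and hence the threshold on $t$, depend on $\psi$. So Eq.~(\ref{lower}) holds with $c(\epsilon)=1-O_\psi(\sqrt\epsilon)$, and with $n(n+1)$ replaced by $\nu(\nu+1)=\det\Sigma-1/4$. Here $\Sigma$ is the covariance matrix of $\psi$, with vacuum variance $1/2$.

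We close with two limitations of these results. First, the scheme establishes a scaling law and is not a practical design. Its constants are very large, and it assumes lossless storage, in-line squeezing and no dark counts. The lower bound does not share this limitation, since Gaussian losses and detector noise are special cases of the protocols it covers.

Second, for $n\ge2$ the two bounds agree in their exponents but not in their prefactors. We do not know whether the factor $(n^2/\epsilon)^\gamma$ can be removed, or whether the coefficient $n(n+1)$ can be attained by real counters. Settling this would show how much of the gain over direct heralding is available at the small photon numbers of present experiments.

\end{document}
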